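# Clean Whittaker averaging for every nilpotent orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a transversality criterion, valid in every positive characteristic, under which !-averaging and ∗-averaging against a character of a unipotent group agree. It strengthens all three parts of the main theorem of Bezrukavnikov, Braverman and Mirković, and proves their conjecture that averaging over a Premet subgroup is clean on conjugation-equivariant sheaves. For the unipotent radical of a parabolic subgroup, in large characteristic, we show that cleanness on these sheaves holds exactly when the character is Richardson. We also settle their irreducibility conjecture: it holds if and only if all simple factors of the group have type A.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be a connected reductive group over $k$, and let $h_G$ be the largest Coxeter number of its simple factors. Subgroups are smooth and closed. A *complex* is an object of $D^b_c(-,\overline{\mathbb Q}_\ell)$, with $\ell\ne p$. We write $F(\phi)$ for the pullback of $F$ by a morphism $\phi$, and $\mathcal L(f)$ for the pullback of the Artin–Schreier sheaf $\mathcal L_\psi$ by a function $f$.

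Let $U\subset G$ be connected unipotent, $\chi:U\to\mathbb G_a$ a homomorphism, and $X$ a $G$-variety. Put
$$\mathrm{Av}_{U,\chi,!}F=\mathrm{act}_!(\mathcal L(\chi)\boxtimes F)[\dim U],$$
and define $\mathrm{Av}_{U,\chi,*}$ in the same way. We omit the usual half Tate twist. Call $F$ **clean** if the natural map $\mathrm{Av}_{U,\chi,!}F\to \mathrm{Av}_{U,\chi,*}F$ is an isomorphism. The average of a clean perverse sheaf is perverse, because $\mathrm{act}$ is affine.

### 1.1. Previous results

Assume $p>h_G$ and fix a nondegenerate invariant form on $\mathfrak g$. Let $P=LU$ and $\bar P=L\bar U$ be opposite parabolic subgroups. Let $\chi$ be a linear character of $U$, and define $e_\chi\in\bar{\mathfrak u}$ by $d\chi=(e_\chi,\cdot)$. The element $e_\chi$ is *Richardson* if its $\bar P$-orbit is dense in $\bar{\mathfrak u}$. It is *birationally Richardson* if, in addition, $Z_G(e_\chi)\subset \bar P$.

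The corrected main theorem of [BBM, Theorem 1.5] assumes that $e_\chi$ is birationally Richardson. It proves that the following are clean:

1. $\bar P$-equivariant complexes on any $G$-variety;
2. $\bar U$-equivariant complexes on any $G$-variety, if $P$ is a Borel subgroup;
3. conjugation-equivariant complexes on $G$, with $U$ acting by left translation, if $P$ is a Borel subgroup.

For $GL_n$, part 3 is due to Ngô.

Remark 6 of [BBM] records Yun's suggestion that part 1 may hold for more characters. Remark 7 leaves part 3 open for other parabolics. Conjecture 1.6 of [BBM] concerns the Premet pair $(U,\chi)$ of an arbitrary nilpotent orbit (see §3.2), for large $p$. It asserts:

* **(C1)** Every conjugation-equivariant complex on $G$ is clean.
* **(C2)** The average of an irreducible conjugation-equivariant perverse sheaf is irreducible or zero.

For the principal nilpotent orbit, Bezrukavnikov and Deshpande [BD] have since described the bi-Whittaker category, and Raskin [Ra] has proved a loop group analogue of the cleanness theorem.

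For general orbits there are exactness results in characteristic zero. Ginzburg [Gi] proved that Whittaker reduction of Harish-Chandra bimodules is exact. Dhillon and Færgeman [DF] identified the generalized Whittaker functional with a microstalk, on character sheaves for which the given orbit is maximal in the singular support. To my knowledge, the questions above have remained open.

### 1.2. New results

Fix a cocharacter $\gamma$ of $G$. Write $c_s(g)=\gamma(s)g\gamma(s)^{-1}$, and let $\mathfrak g=\bigoplus\mathfrak g_i$ be the weight decomposition. For $i\geq1$, let $G_{\ge i}$ be generated by the root groups of weight at least $i$. Let $P=LG_{\ge1}$ be the associated parabolic, with $L=Z_G(\gamma)$, and let $\bar P$ be its opposite.

A **graded pair of degree $m\geq 1$** consists of a $\gamma$-stable subgroup $U\subset G_{\ge1}$ and a homomorphism $\chi:U\to\mathbb G_a$ with
$$\chi(c_su)=s^m\chi(u),\qquad d\chi\ne0.$$

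Let $H\subset G$ be a subgroup. Call a subspace $\mathfrak h_0\subset\mathfrak g$ a **limit of $H$** if there are a smooth morphism of varieties $s:S\to\mathbb A^1$, a section $o$ of it, and a morphism $h:S\to G$ such that
$$h\circ o=1,\qquad c_{s(y)}^{-1}(h(y))\in H\ \text{ when } s(y)\ne0,\qquad \mathfrak h_0=dh(T_{o(0)}S_0).$$
Here $S_0=s^{-1}(0)$. If $\gamma$ normalizes $H$, then $\operatorname{Lie}H$ is a limit: take $S=H\times\mathbb A^1$.

**Theorem A** (any $p$)**.** *Let $(U,\chi)$ be a graded pair of degree $m$, and let $\mathfrak h_0$ be a limit of $H$. Suppose that*
$$\ker d\chi+\mathfrak g_{<m}+\operatorname{Ad}_u\mathfrak h_0=\mathfrak g\qquad\text{for all } u\in U(k)\setminus\{1\}.\tag{T}$$
*Then every $H$-equivariant complex on every $G$-variety is clean.*

Suppose that $\mathfrak u\supset\mathfrak g_{\ge m}$. Let $\xi\in\mathfrak g^*$ equal $d\chi$ on $\mathfrak g_m$ and vanish on the other weight spaces. Call such a pair **free** if no $u\ne1$ in $U(k)$ fixes $\xi$.

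**Theorem B** (any $p$)**.** *Let $(U,\chi)$ be a free graded pair of degree $m$.*

1. *On any $G\times G$-variety, every complex equivariant under the diagonal $G$ is clean for $(U\times1,\chi)$. In particular, conjugation-equivariant complexes on $G$ are clean.*
2. *Suppose that $\mathfrak g_i=0$ for $0<i<m$, so that $U$ is the unipotent radical of $P$. Let $H$ be any subgroup with $[L,L]\subset H$ and $\operatorname{Lie}H+\mathfrak p=\mathfrak g$. Then every $H$-equivariant complex on every $G$-variety is clean.*

When $P$ is a Borel subgroup, the only condition on $H$ is $\operatorname{Lie}H+\mathfrak p=\mathfrak g$. Thus $\bar U$ can be replaced by any spherical subgroup transverse to $P$.

**Corollary C.** *Let $p>h_G$.*

1. *Conjecture (C1) holds for every nilpotent orbit.*
2. *Let $P=LU$ be any parabolic and let $e_\chi$ be Richardson. Then conjugation-equivariant complexes on $G$ are clean. So are $[\bar P,\bar P]$-equivariant complexes on any $G$-variety.*

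Part 2 contains all three parts of the theorem of [BBM]. It removes the birationality and Borel assumptions, and weakens $\bar P$-equivariance to $[\bar P,\bar P]$-equivariance. For conjugation-equivariant complexes, its hypothesis is optimal.

**Theorem D.** *Let $p$ be sufficiently large for the root system. For a parabolic $P=LU$ and a linear character $\chi$ of $U$, the following are equivalent:*

1. *$e_\chi$ is Richardson.*
2. *Every conjugation-equivariant complex on $G$ is clean.*
3. *$\mathrm{Av}_{U,\chi,!}$ takes conjugation-equivariant perverse sheaves to perverse sheaves.*

**Theorem E.** *Let $p>h_G$. Assertion (C2) holds for all Premet pairs of $G$ if and only if every simple factor of $G$ has type A.*

The proof in [BBM] finds, at each boundary point of a compactification of $U$, a stabilizer on which $\chi$ is nontrivial. We replace that stabilizer by a smooth correspondence that is the identity on the boundary and translates the phase. The rescaling is suggested by the $p$-adic arguments of Rodier and Mœglin–Waldspurger [MW]. The correspondence is a dilatation of the kind used by Abbes and Saito in ramification theory.

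## 2. Proof of Theorem A

Let $F$ be $H$-equivariant on $X$. We use only the isomorphism $\mathrm{act}^*F\cong\mathrm{pr}^*F$ on $H\times X$. Put
$$E=\mathcal L(\chi(u))\otimes F(u^{-1}x)\quad\text{on }U\times X.$$
We must show that $\mathrm{pr}_{X!}E\to\mathrm{pr}_{X*}E$ is an isomorphism.

Let $Y=(U\setminus\{1\})\times\mathbb A^1\times X$, with coordinates $(v,s,x)$. Let $j:Y^\circ\to Y$ be the locus $s\ne0$. On $Y^\circ$ put
$$K=E(c_s^{-1}v,x)=\mathcal L(s^{-m}\chi(v))\otimes F\big(c_s^{-1}(v)^{-1}x\big).$$

**Lemma 2.1.** *If $j_*K$ vanishes on $s=0$, then $F$ is clean.*

*Proof.* The root coordinates on $G_{\ge1}$ have positive weights. Suitable powers of them give a finite map $\phi:U\to\mathbb A^n$ with $\phi(c_su)=s^N\phi(u)$ and $\phi^{-1}(0)=\{1\}$, for some $N\ge1$. Put $E'=(\phi\times1)_*E$. It suffices to show that the $*$-extension of $E'$ to $\mathbb P^n\times X$ vanishes at infinity.

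Let $Y'=(\mathbb A^n\setminus0)\times\mathbb A^1\times X$. The map $(y,t,x)\mapsto([y:t],x)$ to $\mathbb P^n\times X$ is smooth, and its image contains the divisor at infinity. Let $j'$ be the inclusion of the locus $t\ne0$, and put $K'=E'(y/t,x)$. By smooth base change, it suffices to show that $j'_*K'$ vanishes on $t=0$.

The map $\Phi:Y\to Y'$, $(v,s,x)\mapsto(\phi(v),s^N,x)$, is finite. On the open loci, use the coordinates $(c_s^{-1}v,s,x)$ and $(y/t,t,x)$. In these coordinates $\Phi$ is $\phi\times[N]\times1$. Hence
$$\Phi_*K\cong K'\otimes t^*[N]_*\overline{\mathbb Q}_\ell,$$
which has $K'$ as a direct summand. So $j'_*K'$ is a summand of $\Phi_*j_*K$, which vanishes on $t=0$. ∎

Fix a closed point $y_0=(v_0,0,x_0)$ of $Y$. We show that $(j_*K)_{y_0}=0$.

**Step 1: a slice.** Choose a maximal torus $T$ containing the image of $\gamma$, a basis $\lambda_i$ of its cocharacters, and root homomorphisms $x_\alpha$. These give coordinates $(z_i,z_\alpha)$ on $\mathfrak g_{<m}$. On the open set $\Omega=\{z_i\ne-1\text{ for all }i\}$ define
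$$\nu(z)=\prod_i\lambda_i(1+z_i)\prod_{\langle\alpha,\gamma\rangle<m}x_\alpha(z_\alpha),$$
with the factors in a fixed order. Then $\nu(0)=1$, the differential $d\nu_0$ is the inclusion of $\mathfrak g_{<m}$, and
$$c_s(\nu(z))=\nu(\operatorname{Ad}_{\gamma(s)}z).\tag{2.1}$$

**Step 2: transversality.** On $U\times S\times\Omega$, with coordinates $(v,y,z)$, put
$$v'=\nu(z)\,v\,h(y).$$
Let $W$ be the closed subscheme defined by $v'\in U$. It maps to $B=U\times\mathbb A^1$ by $(v,s(y))$. This map has the section $\sigma(v,s)=(v,o(s),0)$, on which $v'=v$. Put $w_0=\sigma(v_0,0)$.

Identify $T_{v_0}G$ with $\mathfrak g$ by right translation. At $w_0$, the differential of $v'$ maps the tangent space of $U\times S\times\Omega$ relative to $B$ onto
$$\mathfrak r=\mathfrak g_{<m}+\operatorname{Ad}_{v_0}\mathfrak h_0.$$
By (T), $\mathfrak r+\mathfrak u=\mathfrak g$. So the map $(v,s,Uv')$ to $B\times(U\backslash G)$ is smooth at $w_0$. Therefore $W\to B$ is smooth at $w_0$.

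Choose $n\in\mathfrak u$ with $d\chi(n)=1$. By (T), we can change $n$ by an element of $\ker d\chi$ so that $n\in\mathfrak r\cap\mathfrak u$. Hence there is $\tau\in T_{w_0}(W/B)$ with
$$d\big(\chi(v')-\chi(v)\big)(\tau)=1.\tag{2.2}$$

**Step 3: dilatation.** Replace $W$ by an affine neighbourhood of $w_0$ such that:

* $v\ne1$ and $v'\ne1$ on $W$;
* the ideal of $\sigma(B)\cap W$ is generated by functions $t_1,\dots,t_r$;
* $(v,s,t_1,\dots,t_r):W\to B\times\mathbb A^r$ is étale.

Define
$$R=\{(w,a)\in W\times\mathbb A^1:\ t_i(w)=s^m\,a\,dt_i(\tau)\text{ for all }i\}.$$
By base change, $(v,s,a):R\to B\times\mathbb A^1$ is étale. The fibre $R_0=\{s=0\}$ contains the whole affine line $\Lambda=\{w_0\}\times\mathbb A^1$.

Any function $\varphi$ on $W$ that vanishes on the section has the form $\sum\varphi_it_i$. On $R$ it therefore satisfies
$$\varphi=s^m\tilde\varphi,\qquad \tilde\varphi\in\mathcal O(R),\qquad \tilde\varphi|_\Lambda=a\,d\varphi(\tau).$$
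Apply this to $\chi(v')-\chi(v)$, to the differences of the coordinates of $v'$ and $v$, and to the coordinates of $z$. We obtain three facts.

* **(a)** $\chi(v')-\chi(v)=s^mf$ with $f\in\mathcal O(R)$. By (2.2), $f|_\Lambda=a$.
* **(b)** $v'=v$ on $R_0$.
* **(c)** $g=c_s^{-1}(\nu(z))$ extends to a morphism $R\to G$ that equals $1$ on $R_0$.

To see (c), write $z=s^m\sum_{i<m}\tilde z_{(i)}$, with $\tilde z_{(i)}$ taking values in $\mathfrak g_i$. By (2.1), $g=\nu\big(\sum_{i<m}s^{m-i}\tilde z_{(i)}\big)$, and all the exponents $m-i$ are positive.

**Step 4: vanishing.** Define $q_1,q_2:R\times X\to Y$ by
$$q_1=(v,s,x),\qquad q_2=(v',s,gx).$$
The map $q_1$ is smooth. Both $R$ and $B$ are smooth over the $s$-line. So (b) and the fibrewise criterion show that $(v',s):R\to B$ is smooth along $R_0$. Also, $x\mapsto gx$ is an automorphism of $R\times X$ over $R$. After shrinking $R$ around $R_0$, the map $q_2$ is therefore smooth too.

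Where $s\ne0$ we have
$$c_s^{-1}(v')^{-1}gx=c_s^{-1}(h(y))^{-1}\cdot c_s^{-1}(v)^{-1}x,$$
and $c_s^{-1}(h(y))\in H$. Equivariance of $F$ and (a) give $q_2^*K\cong q_1^*K\otimes\mathcal L(f)$ there.

The sheaf $\mathcal L(f)$ is lisse on all of $R\times X$. Smooth base change and the projection formula now give
$$q_2^*j_*K\cong q_1^*j_*K\otimes\mathcal L(f).$$
Restrict this to $\Lambda\times\{x_0\}$. By (b) and (c), both $q_1$ and $q_2$ are constant there, with value $y_0$. Writing $M=(j_*K)_{y_0}$, we get $M_{\mathbb A^1}\cong M\otimes\mathcal L_\psi$. Since $R\Gamma(\mathbb A^1,\mathcal L_\psi)=0$, it follows that $M=0$.

Lemma 2.1 completes the proof. ∎

## 3. Proofs of Theorem B and Corollary C

### 3.1. Proof of Theorem B

For a free pair, $\xi|_{\mathfrak u}=d\chi$ and $\ker d\chi+\mathfrak g_{<m}=\ker\xi$. Since $\chi$ is a homomorphism, $\xi\circ\operatorname{Ad}_u$ agrees with $\xi$ on $\mathfrak u\supset\mathfrak g_{\ge m}$. If it also vanishes on $\mathfrak g_{<m}$, it equals $\xi$. Freeness therefore gives
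$$\xi(\operatorname{Ad}_u\mathfrak g_{<m})\ne0\qquad(u\in U,\ u\ne1).\tag{3.1}$$

*Part 1.* Apply Theorem A to $G\times G$, the cocharacter $(\gamma,\gamma)$, the group $U\times1$, and the diagonal subgroup $H$, with $\mathfrak h_0=\operatorname{Lie}H$. The map $(x_1,x_2)\mapsto x_1-\operatorname{Ad}_ux_2$ identifies the quotient of $\mathfrak g\oplus\mathfrak g$ by $\operatorname{Ad}_{(u,1)}\mathfrak h_0$ with $\mathfrak g$. Condition (T) becomes $\ker\xi+\operatorname{Ad}_u\mathfrak g_{<m}=\mathfrak g$, which is (3.1).

*Part 2.* Write $\bar P=L\bar U$. We first show that $\mathfrak h_0=\bar{\mathfrak u}+\operatorname{Lie}[L,L]$ is a limit of $H$.

Write elements of the open cell $P\bar U$ as $b=b_+b_-$, with $b_+\in P$ and $b_-\in\bar U$. Since $\operatorname{Lie}H+\mathfrak p=\mathfrak g$, there is a smooth locally closed subvariety $D\subset H\cap P\bar U$ through $1$ on which $b\mapsto b_-$ is étale. The maps $c_s$ on $P$ and $c_s^{-1}$ on $\bar U$ extend to $s=0$, where the second becomes the constant map $1$. Set
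$$S=\{(s,y,l,b)\in\mathbb A^1\times\bar U\times[L,L]\times D:\ b_-=c_s^{-1}(y)\},\qquad h=c_s(b_+)\,y\,l.$$
Then $S$ is étale over $\mathbb A^1\times\bar U\times[L,L]$ and has the section $o(s)=(s,1,1,1)$. For $s\ne0$ we have $c_s^{-1}(h)=bl\in H$. On $S_0$ near $o(0)$ we have $b=1$ and $h=yl$. So $\mathfrak h_0$ is a limit.

Suppose that (T) fails at some $u\ne1$. Then $\eta=\xi\circ\operatorname{Ad}_u$ vanishes on $\mathfrak h_0$. Choose a maximal torus $T\subset L$ and a Borel subgroup of $\bar P$ containing $T$. All the root spaces of this Borel subgroup lie in $\mathfrak h_0$. Hence a suitable cocharacter of $T$ contracts $\eta$ to its $T$-fixed component $\eta_0$.

The orbit of $\eta_0$ is closed, since its stabilizer contains a maximal torus [St, §2.13]. The orbit closure $\overline{G\eta}=\overline{G\xi}$ contains $0$, and it contains only one closed orbit. Thus $\eta_0=0$. So $\eta$ vanishes on $\mathfrak t+\mathfrak h_0=\bar{\mathfrak p}=\mathfrak g_{<m}$, contradicting (3.1). ∎

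### 3.2. Proof of Corollary C

For $p>h_G$ there is a $P$-equivariant isomorphism $\exp:\mathfrak g_{\ge1}\to G_{\ge1}$, under which multiplication is given by the Campbell–Hausdorff formula [Se, §5].

We recall Premet pairs. Let $e$ be nilpotent and let $\gamma^{-1}$ be an associated cocharacter, so that $e\in\mathfrak g_{-2}$. Choose a Lagrangian subspace $\mathfrak l\subset\mathfrak g_1$ for the form $(e,[\cdot,\cdot])$. Then
$$U=\exp(\mathfrak l\oplus\mathfrak g_{\ge2}),\qquad\chi(\exp x)=(e,x),\qquad\dim U=\tfrac12\dim Ge.$$
If $e=0$, there is nothing to prove. Otherwise this is a graded pair of degree $2$. It is free because $Z_G(e)\subset\bar P$ [J, Proposition 5.9]. Part 1 follows from Theorem B(1).

For part 2 we may assume $P\neq G$. Choose $\gamma$ with weight $0$ on the simple roots of $L$ and a common weight $m>0$ on the other simple roots. Then $(U,\chi)$ is a graded pair of degree $m$, and $\mathfrak g_i=0$ for $0<i<m$.

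Since $e_\chi$ is Richardson, $Z_G(e_\chi)^\circ\subset\bar P$ (see [BBM, §1.2]). So the stabilizer of $e_\chi$ in $U(k)$ is finite. It is $\gamma$-stable, hence fixed pointwise by $\gamma$, hence trivial. Now apply both parts of Theorem B, with $H=[\bar P,\bar P]=[L,L]\bar U$ in the second. ∎

## 4. Irreducibility in type A

We prove the "if" direction of Theorem E. The argument combines mirabolic induction, in the style of Bernstein and Zelevinsky, with variation of gradings as in [BG] and [GGS].

In this section $\mathrm{Av}_U$ means $\mathrm{Av}_{U,\chi,!}$ on $G$. Call a complex *simple* if it is zero or a shift of an irreducible perverse sheaf. We use two standard facts.

* Pullback by a smooth map with connected or empty fibres preserves simplicity [BBD, §4.2.6]. If the map is surjective, pullback also reflects simplicity.
* Twisting by a rank one local system preserves and reflects simplicity. So does the Fourier–Deligne transform [La, §1.3.2].

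Let a connected group $M$ act on $G$ by automorphisms. Call $F$ *quasi-equivariant* if $F(\mu\cdot x)\cong\mathcal M\boxtimes F$ on $M\times G$, for some rank one local system $\mathcal M$.

**Lemma 4.1.** *Let $\pi:U\to A$ be a homomorphism onto a vector group, with kernel $C$ and with a section $\sigma$ as a map of varieties. Suppose that $M$ preserves $U$ and that*
$$\chi(\mu^{-1}\cdot u)=\chi(u)+\langle\beta(\mu),\pi(u)\rangle,$$
*where $\beta:M\to A^*$ is smooth with connected or empty fibres. Let $F$ be quasi-equivariant. If $\mathrm{Av}_CF$ is simple, then so is $\mathrm{Av}_UF$. The converse holds if $\beta$ is surjective.*

*Proof.* The complex $\mathcal L(\chi\sigma(a))\otimes(\mathrm{Av}_CF)(\sigma(a)^{-1}x)$ on $A\times G$ is simple exactly when $\mathrm{Av}_CF$ is. Up to shift, its Fourier transform on $A^*\times G$ is the !-pushforward along $U$ of
$$\mathcal L\big(\chi(u)+\langle\alpha,\pi(u)\rangle\big)\otimes F(u^{-1}x).$$
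Pull back by $(\mu,x)\mapsto(\beta(\mu),\mu\cdot x)$, and substitute $\mu\cdot u$ for $u$. The result is $\mathcal M\boxtimes\mathrm{Av}_UF$, up to shift. The two facts above finish the proof. ∎

**Setup.** Let $\prod SL(V_i)$ be the simply connected cover of $[G,G]$. We identify the connected unipotent subgroups of the two groups. The group $\tilde G=\prod GL(V_i)$ acts on $G$ through the adjoint group.

An irreducible conjugation-equivariant perverse sheaf $F$ is $\tilde G$-quasi-equivariant. Indeed, $F(\mu\cdot x)$ is simple. It becomes $\overline{\mathbb Q}_\ell\boxtimes F$ on the abelian étale cover $\varpi:Z(\tilde G)\times\prod SL(V_i)\to\tilde G$. It is therefore a summand of $\varpi_*\overline{\mathbb Q}_\ell\boxtimes F$, which is a sum of complexes $\mathcal M\boxtimes F$.

Put $\mathfrak a=\prod\operatorname{End}(V_i)$. After rescaling the components of $e$, we may use the trace form. Choose Jordan bases $b_{r,j}$ of the spaces $V_i$, with $0\le j<n_r$, such that $eb_{r,j}=b_{r,j-1}$ and $b_{r,j}$ has $\gamma$-weight $2j-(n_r-1)$. For real $t\in[0,1]$ put
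$$\deg_t b_{r,j}=j-t(n_r-1).$$
This defines a grading $\mathfrak a^t_\bullet$ in which $e$ has degree $-1$.

The centralizer of $e$ is spanned by $k[e]$-linear maps between Jordan blocks of the form $b_{r,n_r-1}\mapsto b_{r',j}$, with $j<\min(n_r,n_{r'})$. Such a map has degree
$$j-t(n_{r'}-1)-(1-t)(n_r-1)\le0.$$
Hence $\operatorname{ad}e$ is injective on $\mathfrak a^t_{1/2}$. So the form $\operatorname{tr}(e[x,y])$ on $\mathfrak a^t_{1/2}$ is nondegenerate.

**Changing the grading.** Let $C_t=1+\mathfrak a^t_{>1/2}$, with the character $\chi_0(1+x)=\operatorname{tr}(ex)$. Consider a group
$$U'=1+\mathfrak l'+\mathfrak a^t_{>1/2},\qquad\mathfrak l'\subset\mathfrak a^t_{1/2}\text{ a subspace},\tag{4.1}$$
with a character $\chi'$ extending $\chi_0$. For $u=1+x\in U'$ and $\mu=1+y\in M=1+\mathfrak a^t_{\ge1/2}$, the commutator $u^{-1}\mu^{-1}u\mu$ is $1+[x_{1/2},y_{1/2}]$ modulo degrees greater than $1$. Thus
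$$\chi'(\mu^{-1}u\mu)=\chi'(u)+\operatorname{tr}(e[x_{1/2},y_{1/2}]).$$
The resulting map $\beta:M\to\mathfrak l'^*$ is linear in $y$ and surjective. By Lemma 4.1, $\mathrm{Av}_{U'}F$ is simple if and only if $\mathrm{Av}_{C_t}F$ is.

For $t'$ close to $t$, the group $C_{t'}$ has the form (4.1). So the simplicity of $\mathrm{Av}_{C_t}F$ is locally constant in $t$, hence independent of $t$. The Premet group has the form (4.1) with $t=1/2$. It therefore suffices to treat $C_1$.

**The case $t=1$.** The group $C_1$ is a product over the factors of $\tilde G$. Averaging in one factor preserves quasi-equivariance under the others. So we may treat one factor $GL(V)$ at a time.

Write $V=V^0\oplus\dots\oplus V^n$, where $V^i$ has degree $-i$. Each map $e:V^{i-1}\to V^i$ is surjective. Put
$$A_i=1+\operatorname{Hom}(V^i,V^{<i}),\qquad M_i=GL(V^{<i}).$$
Multiplication $A_1\times\dots\times A_n\to C_1$ is an isomorphism of varieties. Hence $\mathrm{Av}_{C_1}=\mathrm{Av}_{A_1}\circ\dots\circ\mathrm{Av}_{A_n}$.

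Under $A_i^*=\operatorname{Hom}(V^{<i},V^i)$, the character $\chi_0|_{A_i}$ is the surjection $V^{<i}\to V^{i-1}\xrightarrow{e}V^i$. Its $M_i$-orbit map is smooth onto the open set of surjections. Its stabilizer is connected, being an extension of a general linear group by a vector group. This stabilizer contains $M_{i-1}$.

By Lemma 4.1 with $C=1$, the functor $\mathrm{Av}_{A_i}$ takes simple $M_i$-quasi-equivariant complexes to simple $M_{i-1}$-quasi-equivariant complexes. Descending induction shows that $\mathrm{Av}_{C_1}F$ is simple.

So the Premet average of $F$ is simple. It is perverse by Corollary C. This proves (C2) in type A. ∎

## 5. Failure of irreducibility in all other types

We first fix notation for this section and the next. For data defined over $\mathbb F_{q_0}$, let $q$ run over the powers of $q_0$, and write $G_q=G(\mathbb F_q)$. Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, and put $d=\dim U$. For a representation $\rho$ of $G_q$, let $\operatorname{wh}(\rho)$ be the multiplicity in $\rho$ of the character $\psi\chi$ of $U(\mathbb F_q)$.

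We use Katz's orthogonality theorem [K, §1.7]. Let $K$ be a perverse sheaf that is pure of weight $w$, with trace functions $t_K$. Write its geometric decomposition as $\bigoplus K_i^{\oplus n_i}$, with the $K_i$ irreducible and distinct. Then
$$\limsup_q\ q^{-w}\sum_{x\in G_q}|t_K(x)|^2=\sum n_i^2.\tag{5.1}$$

Assume that $G$ has a simple factor not of type A. Extension of algebraically closed base fields preserves irreducibility, so we may take $k=\overline{\mathbb F}_p$.

**Lemma 5.1.** *There are a parabolic $Q\subset G$ and a Richardson element $e$ for $Q$ that lies in the nilradicals of at least two conjugates of $Q$.*

*Proof.* The group $G$ has a Levi subgroup $M$ of type $B_2$, $G_2$ or $D_4$. We first treat $M$.

In types $B_2$ and $G_2$, take a subregular element $e_M$. Its Springer fibre contains two, respectively three, lines of the same type [St, §3.10]. These give conjugate parabolics of semisimple rank one for which $e_M$ is Richardson.

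In type $D_4$, take $e_M\in\mathfrak{so}_8$ of Jordan type $(3,3,1,1)$. Its orbit has dimension $18$, and the variety of isotropic $3$-planes has dimension $9$. The nondegenerate plane spanned by the two trivial blocks contains two isotropic lines $\ell_1,\ell_2$. Then $e_M$ lies in the nilradical of the stabilizer of $\operatorname{im}(e_M^2)\oplus\ell_i$, for $i=1,2$.

In each case, call two such parabolics $Q_M$ and $Q'_M$. Let $MN$ be a parabolic of $G$ with unipotent radical $N$, and put $Q=Q_MN$. The Richardson elements for $Q$ project onto a dense open $Q_M$-stable subset of the nilradical of $Q_M$. So one of them, $e$, lies in $e_M+\mathfrak n$. It also lies in the nilradical of $Q'_MN$. ∎

Let $(U,\chi)$ be a Premet pair for $e$. Then $d=\dim G/Q$. Let $\Sigma\subset G/Q$ be the set of points $y$ for which $e$ lies in the nilradical of the stabilizer $Q_y$. It is finite because $e$ is Richardson, and $|\Sigma|\ge2$.

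Let $\lambda:Q\to\mathbb G_m$ be the determinant of the action on the nilradical, and let $T\subset Q$ be a maximal torus. The stabilizer of $\lambda$ in the Weyl group is the parabolic subgroup $W_Q$. Choose a prime $n\ne p$ such that $w\lambda-\lambda\notin nX^*(T)$ for all $w\notin W_Q$.

Choose $q_0\equiv1\pmod n$ so that $T$ is split and all these data, including the points of $\Sigma$, are rational. Let $\mathcal K$ be a Kummer sheaf of order $n$, with trace characters $\omega_q$. Put
$$Z=\{(x,yQ):y^{-1}xy\in Q\}\xrightarrow{\ \pi\ }G,\qquad F=\pi_*\mathcal K(\lambda(y^{-1}xy))[\dim G].$$
The variety $Z$ is smooth of dimension $\dim G$, and $\pi$ is proper. Stratifying by the $G$-orbits on $(G/Q)^2$ gives $\dim Z\times_GZ=\dim G$. So $\pi$ is semismall. Thus $F$ is a conjugation-equivariant perverse sheaf, pure of weight $\dim G$.

Up to sign, the trace function of $F$ is the character of
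$$\rho=\operatorname{Ind}_{Q(\mathbb F_q)}^{G_q}(\omega_q\circ\lambda).$$
By Mackey's formula and the choice of $n$, the representation $\rho$ is irreducible for every $q$. By (5.1), $F$ is geometrically irreducible.

By Corollary C, $\mathrm{Av}_!F=\mathrm{Av}_*F$ is perverse and pure of weight $\dim G+d$. Its trace function is $\pm q^d\operatorname{tr}(\Pi\rho(x))$, where $\Pi$ is the projector onto the $\psi\chi$-eigenspace. Schur orthogonality gives
$$q^{-\dim G-d}\sum_x|t_{\mathrm{Av}_!F}(x)|^2=\frac{|G_q|}{q^{\dim G}}\cdot\frac{q^d}{\dim\rho}\cdot\operatorname{wh}(\rho)=(1+o(1))\operatorname{wh}(\rho).$$

It remains to bound $\operatorname{wh}(\rho)$ from below. The finite set $\Sigma$ is $\gamma$-stable, so its points are fixed by $\gamma$. They lie in distinct $U$-orbits, since $\lim_{s\to0}\gamma(s)uy=y$ for $y\in\Sigma$ and $u\in U$.

For $y\in\Sigma$, the group $G_{\ge1}\cap Q_y$ is a product of root groups for a maximal torus of $Q_y$ containing $\gamma$. Its logarithm lies in $\operatorname{Lie}Q_y$, which is orthogonal to $e$. So $\chi$ is trivial on $U\cap Q_y$. Mackey's formula now gives $\operatorname{wh}(\rho)\ge|\Sigma|\ge2$.

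By (5.1), $\mathrm{Av}_!F$ is a direct sum of at least two irreducible perverse sheaves. This completes the proof of Theorem E. ∎

## 6. Proof of Theorem D

We already know (1)⇒(2)⇒(3). Suppose that (3) holds and that $e=e_\chi$ is not Richardson.

Property (3) passes to the adjoint group by smooth pullback. It passes to each simple factor of the adjoint group by taking external products with the skyscraper sheaf $\delta_1$. So we may assume that $G$ is simple adjoint.

The group $L$ has finitely many orbits on the linear characters of $U$ [Ri]. After conjugation, the data are therefore defined over a finite field over which $G$ is split, and we may take $k=\overline{\mathbb F}_p$. Since $e$ is not Richardson,
$$\tfrac12\dim Ge\le d-1.\tag{6.1}$$

### 6.1. Exactness bounds multiplicities

The characters $\chi$ and $-\chi$ are conjugate under the centre of $L$. So (3) and Verdier duality imply that both $\mathrm{Av}_!$ and $\mathrm{Av}_*$ are t-exact on the equivariant derived category $D_G(G)$.

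Let $I$ be the left adjoint of the forgetful functor from $D_G(G)$. The underlying complex of $IK$ is $\mathrm{conj}_!(\overline{\mathbb Q}_\ell\boxtimes K)[2\dim G](\dim G)$. Define an endofunctor of $D_G(G)$ by
$$\Theta F=I(\mathrm{Av}_!F[-d]).$$
Up to Tate twists, $\mathrm{Av}_!\circ\mathrm{Av}_!\cong\mathrm{Av}_![-d]$, and $\mathrm{Av}_*$ is right adjoint to $\mathrm{Av}_!$ on complexes on $G$. Hence
$$\operatorname{Hom}(\Theta F,F')\cong\operatorname{Hom}(\mathrm{Av}_!F,\mathrm{Av}_*F').$$
The right side vanishes for $F\in{}^pD^{\le0}$ and $F'\in{}^pD^{\ge1}$. So $\Theta$ is right t-exact.

The functor $\Theta$ also preserves the condition of having weights $\le0$. Thus the stalk of $\Theta^n\delta_1$ at $1$ lies in degrees $\le0$, and its Frobenius eigenvalues have absolute value at most $1$. For fixed $n$, its trace is bounded as $q\to\infty$.

On trace functions, $\Theta$ is convolution with $q^{-\dim G}|G_q|\,z$, where $z$ is the average of the conjugates of $\psi\chi\cdot1_{U(\mathbb F_q)}$. The function $z$ acts on the dual of an irreducible representation $\rho$ by the scalar $q^d\operatorname{wh}(\rho)/\dim\rho$. The Plancherel formula gives
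$$\frac1{|G_q|}\sum_\rho(\dim\rho)^2\left(\frac{q^d\operatorname{wh}(\rho)}{\dim\rho}\right)^n=O_n(1).\tag{6.2}$$

### 6.2. A small representation containing $\psi\chi$

For nilpotent $e'\in\mathfrak g(\mathbb F_q)$, let $\Gamma_{e'}$ be the character of $G_q$ induced from a rational Premet pair of $e'$. These are Kawanaka's generalized Gelfand–Graev characters. We use the following published result, valid for $G$ simple adjoint and $p,q$ large.

> Each $\Gamma_e$ has an irreducible constituent $\rho$ with wave front set $Ge$. Such a $\rho$ occurs in no $\Gamma_{e'}$ with $\dim Ge'>\dim Ge$. It satisfies $\dim\rho\le Cq^{\dim Ge/2}$, with $C$ independent of $q$.

The existence statement is [GH, Propositions 2.4 and 4.3, Remark 4.4]. The properties of wave front sets are due to Lusztig [Lu, Theorem 11.2]; see also [BLST, §2] for the degree.

We claim that this $\rho$ has $\operatorname{wh}(\rho)\ge1$.

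Let $(U',\chi')$ be either our parabolic pair or a Premet pair. Let $e'$ be its nilpotent element, $\gamma$ its cocharacter and $m$ its degree. Transfer $\operatorname{Ind}\psi\chi'$ to the nilpotent cone by $\exp$, and extend by zero to $\mathfrak g(\mathbb F_q)$. By the formula for an induced character, the Fourier transform of this function is
$$N_{U',e'}(y)=\#\{g\in G_q:\operatorname{Ad}_gy\in e'+\mathfrak u'^\perp\}.$$
It is nonnegative, and it is positive at $e'$. It has two further properties.

**(i)** *If $y$ is nilpotent and $N_{U',e'}(y)\ne0$, then $e'\in\overline{Gy}$.* Indeed, $s^m\operatorname{Ad}_{\gamma(s)}$ preserves nilpotent orbits and contracts $e'+\mathfrak u'^\perp$ to $e'$.

**(ii)** *For a Premet pair, if $y\in Ge'$ and $N_{U',e'}(y)\ne0$, then $y\in G_qe'$.* The intersection $Ge'\cap(e'+\mathfrak u'^\perp)$ is transverse at $e'$, since $\mathfrak g^{e'}\cap\mathfrak u'=0$. By the contraction, each of its components passes through $e'$. It is therefore irreducible of dimension $\dim U'$. So it equals the closed free orbit $U'e'$. The rational points of that orbit form $U'(\mathbb F_q)e'$.

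By (i) and (ii), the Fourier transforms of the $\Gamma_{e'}$, restricted to the rational nilpotent orbits, form a triangular matrix with positive diagonal. Hence the $\Gamma_{e'}$ are a basis of the unipotently supported class functions. Write
$$\operatorname{Ind}_{U(\mathbb F_q)}^{G_q}\psi\chi=\sum_{e'}a_{e'}\Gamma_{e'}.$$

Evaluate the Fourier transforms at nilpotent elements, in order of increasing orbit dimension. Properties (i) and (ii) give $a_{e'}=0$ when $\dim Ge'<\dim Ge$. When the dimensions are equal, they show that $a_{e'}$ is a positive multiple of $N_{U,e}(e')$. So these coefficients are nonnegative, and $a_e>0$. The terms of larger dimension are orthogonal to $\rho$. Therefore $\operatorname{wh}(\rho)>0$, as claimed.

By (6.1), the term of this $\rho$ in (6.2) is at least $(q/C)^n/|G_q|$. All terms in (6.2) are nonnegative. Taking $n>\dim G$ and $q\to\infty$ gives a contradiction. ∎
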